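\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{noitemsep}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\bld}[1]{\textbf{#1}}
\newcommand{\complete}{\textup{\texttt{complete}}}

\title{Parsing unambiguous grammars in less than quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every unambiguous context-free grammar, and more generally every grammar of bounded ambiguity,
can be parsed in deterministic worst-case time $O(n^2/\sqrt{\log n})$ on a word RAM.
To our knowledge, this is the first improvement of the quadratic bound of Kasami, Torii and Earley that holds for the whole class.
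The algorithm recognizes in bulk the chart items that are about to reach a dead end, and avoids writing them down.
We also extend linear-time generalized parsing beyond LR-regular grammars,
to LR grammars with arbitrary, non-regular lookahead and to the noncanonical LR$(k,\infty)$ grammars.
\end{abstract}

\section{Introduction}

A generalized parser usually comes with three guarantees:
a time bound for all grammars, a better one for unambiguous grammars, and a class of grammars on which it is linear.
For Herman's relational parser~\cite{herman} these are $O(n^3)$, $O(n^2)$ and the LR-regular grammars,
as they are for Earley's parser~\cite{earley} with Leo's modification~\cite{leo}.
The first guarantee can be improved by fast matrix multiplication~\cite{valiant}.
The second goes back to Kasami and Torii~\cite{kt} and to Earley.
It is still the worst-case bound in the recent work of Inaba~\cite{inaba}, who improves it for uniformly random inputs.

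We improve the second and third guarantees.
As in~\cite{inaba}, the grammar is fixed and the machine is a RAM with words of $\Theta(\log n)$ bits.
\begin{itemize}
\item For every grammar of bounded ambiguity, all parse trees of the input can be found in time $O(n^2/\sqrt{\log n})$ (Theorem~\ref{thm:main}).
This is our main result.
\item Linear time remains possible when the lookahead of an LR parser is an arbitrary function of the unread input.
It is also possible for all LR$(k,\infty)$ grammars, and for the mirror images of both classes (Theorem~\ref{thm:linear}).
\end{itemize}

Packing the chart into machine words is not enough for the first result.
A rule $A\to BC$ may combine two sparse sets of items into $\Theta(n^2)$ new ones, which arrive scattered over the chart.
Unambiguity, however, implies that most of these new items can be extended in only a few ways.
In Section~\ref{sec:recognition} we show how to detect this by examining left and right ends separately.
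A whole Cartesian product of items can then be filtered without being enumerated.

Section~\ref{sec:representations} builds the data structures around this observation, and Section~\ref{sec:complexity} analyzes them.
In Section~\ref{sec:parsing} we recover the parse trees, and with them the value of the input in any semiring.
Section~\ref{sec:linear} gives the linear bounds.
Section~\ref{sec:related} discusses earlier work and the limits of the method.

\section{Recognition}
\label{sec:recognition}

All grammars are assumed to have no useless symbols.

\begin{definition}
A grammar has \bld{bounded ambiguity} if, for some constant $\kappa$, no word has more than $\kappa$ parse trees.
\end{definition}

The same bound then holds for trees rooted at any nonterminal, as these can be inserted into a fixed context.
The recursive transition networks of~\cite{herman} are covered too:
their shifts, calls and reductions are rules $s\to a\,t$, $s\to u\,t$ and $s\to\epsilon$.

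We pass to Chomsky normal form as follows.
Give each terminal its own nonterminal, and break long right-hand sides into binary rules nested to the left.
Call a \emph{fragment} a downward path whose side subtrees all have empty yield, followed by one rule $A'\to BC$ or $A'\to a$.
Each fragment starting at $A$ becomes a rule $A\to BC$ or $A\to a$, and useless symbols are removed again.
Under bounded ambiguity there are finitely many fragments.
We keep a separate rule for each, so that trees with nonempty yield correspond bijectively and can be translated back in linear time.
For other grammars we keep one fragment per rule.

Pad the input $w$ with a fresh letter, so that its positions (the gaps between letters and the two ends) are $0,\ldots,n-1$, with $n$ a power of two.
We write $w[i{:}j]$ for the factor between positions $i$ and $j$.
Logarithms are binary, and $n$ is assumed to be sufficiently large.

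\begin{definition}
A tree with root $A$ spanning $w[i{:}j]$ has the \bld{item} $(A,i,j)$.
The \bld{chart} is the multiset of the items of all such trees.
An interval of positions is \bld{dyadic} if it has the form $[m2^r,(m+1)2^r)$.
If $I$ and $J$ are the left and right halves of a dyadic interval,
the items with $i\in I$ and $j\in J$ form the \bld{block} $T(I,J)$.
Its \bld{side} is $S=|I|$, and its \bld{depth} is $h=\log(n/S)$.
\end{definition}

Every item belongs to exactly one block, and there are $2^{h-1}$ blocks of depth $h\geqslant1$.
All collections of items below are multisets, and we never remove duplicates.

We compute the blocks in order of increasing side.
Let us therefore fix a block $T(I,J)$, and assume that all smaller blocks are known.

A tree in $T(I,J)$ spanning more than one letter is split at a position in $I$ or in $J$.
Hence exactly one of its two immediate subtrees is again in $T(I,J)$.

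\begin{definition}
The \bld{extension forest} has the trees of $T(I,J)$ as vertices, with an edge to each tree from its immediate subtree in $T(I,J)$.
The \bld{descendants} of a vertex are the vertices reachable from it, including itself.

A \bld{left move} at $(X,i)$, for $i\in I$, consists of a rule $A\to BX$ and a tree with item $(B,i',i)$, where $i'\in I$.
Its target is $(A,i')$.
A \bld{right move} at $(X,j)$, for $j\in J$, consists of a rule $A\to XC$ and a tree with item $(C,j,j')$, where $j'\in J$.
Its target is $(A,j')$.
\end{definition}

The roots of the forest are the trees spanning the single letter between $I$ and $J$.
The edges leaving a vertex with item $(X,i,j)$ correspond bijectively to the left moves at $(X,i)$ and the right moves at $(X,j)$.
They lead to items $(A,i',j)$ and $(A,i,j')$, respectively.
All moves are determined by smaller blocks.

Let $c$ be $\kappa$ times the number of nonterminals.
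At most $c$ vertices share a pair $(i,j)$, so the forest has at most $cS^2$ vertices.
Listing the moves and traversing the forest therefore computes the block in time $O(S^2)$.
Summed over all blocks, this is the classical quadratic bound.

To do better, we use the fact that left moves do not depend on $j$, and right moves do not depend on $i$.
Fix an order on each list of moves, and put $L=\log n$.

\begin{lemma}[Probing]
\label{lem:probe}
There is a positive integer $c_1$, depending only on the grammar, with the following property.
For each nonterminal $A$ and each integer $2\leqslant t\leqslant L$, there is a family of at most $2^{c_1t}$ \bld{patterns} $p=(A_p,\lambda_p,\rho_p)$,
each declared \bld{live} or \bld{dead}.
Here $A_p$ is a nonterminal, and $\lambda_p\colon I\to I$ and $\rho_p\colon J\to J$ are partial maps.
For a vertex $x$ with item $(A,i,j)$, say that $p$ applies if both $\lambda_p(i)$ and $\rho_p(j)$ are defined. Then:
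\begin{enumerate}
\item Every live pattern has $A_p=A$, and its maps are restrictions of the identity.
\item If $x$ has at least $t$ descendants, exactly one pattern applies, and it is live.
\item Otherwise only dead patterns apply,
and their items $(A_p,\lambda_p(i),\rho_p(j))$ are those of the descendants of $x$, with the right multiplicities.
\end{enumerate}
Given the first $L$ moves of every list, all values $\lambda_p(i)$ for one $i$ can be computed in time $O(2^{c_1t})$, and likewise all values $\rho_p(j)$.
\end{lemma}
\begin{proof}
Search the forest breadth-first from $x$.
When a vertex is taken from the queue, discover its successors one by one, first along left moves and then along right moves.
Stop as soon as $t$ vertices, counting $x$, have been discovered, or when the queue is exhausted.
The \emph{trace} of the search records the nonterminal of each successor discovered,
and an end mark whenever a list of moves is exhausted.
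It has at most $3t$ symbols.

Consider any word $\tau$ of this form.
It describes a tree whose vertices carry nonterminals, with $A$ at the root,
and whose edges read ``the $r$-th left move'' or ``the $r$-th right move''.
Given $i$ alone, we can try to assign left ends to its vertices.
The root gets $i$, a right move keeps the left end, and a left move replaces it with the position in its target.
Say that $i$ \emph{fits} $\tau$ if, at each vertex taken from the queue,
the nonterminals recorded for left moves agree with an initial part of the actual list of left moves,
and with the whole list when its end mark is recorded.
Define fitting for $j$ symmetrically.
By induction on the steps of the search, $x$ has trace $\tau$ if and only if both $i$ and $j$ fit $\tau$.

A trace with $t$ vertices gives one live pattern, whose maps are the identities on the fitting positions.
A trace with fewer vertices describes all descendants of $x$.
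It gives one dead pattern for each of its vertices, mapping fitting positions to the ends assigned to that vertex.
There are $2^{O(t)}$ traces, and each is checked against a position in time $O(t)$, using at most $t$ moves from any list.
\end{proof}

\begin{definition}
For lists of positions $P$ and $Q$, possibly with repetitions,
the \bld{rectangle} $(A,P,Q)$ is the multiset of items $(A,i,j)$, where $i$ ranges over the entries of $P$ and $j$ over those of $Q$.
Its \bld{area} is $|P|\,|Q|$.
\end{definition}

Write $\lambda_p(P)$ for the list obtained by applying $\lambda_p$ to each entry and dropping undefined values, and similarly $\rho_p(Q)$.
Lemma~\ref{lem:probe} turns a rectangle of vertices into the rectangles $(A_p,\lambda_p(P),\rho_p(Q))$.
The dead ones need no further exploration.
The time required is $O((|P|+|Q|)\,2^{c_1t})$, which can be far below the area.

\section{Representations}
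\label{sec:representations}

We use the parameters
\[
H=\lceil\log L\rceil,\qquad g_0=H^4,\qquad u_0=2^{2g_0},\qquad \delta_h=\frac1{8h^2}.
\]
Note that $\sum_h\delta_h<1/4$, that $u_0=n^{o(1)}$, and that $2^{g_0}$ exceeds every fixed power of $L$.

Blocks of depth greater than $H$ are computed by plain traversal, in total time $O(n^2/2^H)=O(n^2/L)$.
From now on our block has depth $h\leqslant H$, and so $S\geqslant n/2^H\geqslant n/(2L)$.

\subsection{Packed lists}

A list is \bld{packed} if its entries are written as consecutive bit fields, $\Theta(L)$ bits to a word.
Entries can be read, and lists appended, using shifts.
For anything more complicated we use the simulation of Hopcroft, Paul and Valiant~\cite{hpv}, in the following form.

\begin{lemma}
\label{lem:tm}
Fix a multitape Turing machine.
After $O(n)$ preprocessing, a run of at most $m$ steps on a packed input of at most $m$ symbols
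can be simulated, with packed output, in time $O(1+m/L)$.
\end{lemma}
\begin{proof}
Cut the tapes into pieces of $\ell=\lfloor\varepsilon L\rfloor$ cells, initialized when first needed.
During $\ell$ steps each head stays within its piece and the two neighboring ones.
Tabulate the effect of $\ell$ steps for all states, head offsets and contents of these pieces.
For a small constant $\varepsilon$ the table has $O(\sqrt n)$ entries.
\end{proof}

In particular, merge sort handles $m\leqslant u^{O(1)}$ packed entries of $O(\log u)$ bits in time $O(1+m\log^2u/L)$.

\subsection{Blocks}

A \bld{tile} of side $u$ is a product $U\times V$ of two dyadic intervals of length $u$.
Dyadic intervals of length $u_0$, and tiles of side $u_0$, are called \bld{basic}.

Items with both ends in one basic interval are kept in a packed list belonging to that interval.
Each block of side at least $u_0$ is the multiset sum of two parts.
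\begin{itemize}
\item Its \bld{explicit items} are kept by basic tile, with coordinates relative to the tile, and thus take $O(g_0)$ bits each.
A basic tile has two packed copies of them, sorted by $(A,i)$ and by $(A,j)$.
The run of items with a given $(A,i)$ or $(A,j)$ is a \bld{segment}.
A directory gives the location and length of each segment in constant time.
\item Its \bld{stored rectangles} are kept as pairs of sorted lists.
Each carries an integer $g\geqslant g_0$, its \bld{grade}.
Each position $i$ has a list of the stored rectangles $(A,P,Q)$ of the block with $i$ in $P$.
\end{itemize}
Blocks of depth greater than $H$ have only explicit items.
Bringing them into this form takes $O(n^2/L)$ time altogether.

\subsection{Mailboxes}

While $T(I,J)$ is being computed, every tile of side $u\geqslant u_0$ in $I\times J$ has a \bld{mailbox}.
This is a packed list of items with coordinates relative to the tile, $O(\log u)$ bits each.
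There are three operations.
\begin{itemize}
\item To \bld{send} a nonempty rectangle lying in a tile, given as two packed lists, append all its items to the mailbox of that tile.
\item To \bld{open} a non-basic tile, sort its mailbox by basic tile, shorten the coordinates, and append each run to its basic mailbox.
\item To \bld{close} a basic tile, find all vertices reachable inside the tile from those in its mailbox.
Record them, together with the latter, as its explicit items.
\end{itemize}
Edges between different basic tiles are followed by \bld{pushes}, which we define in the next subsection.
They are scheduled as in Valiant's algorithm~\cite{valiant,okhotin}.

\begin{algorithm}
\label{alg:complete}
$\complete(U,V)$
\begin{enumerate}
\item If $U\times V$ is basic, close it and return.
\item Open $U\times V$. Split $U$ into halves $U_1<U_2$, and $V$ into halves $V_1<V_2$.
\item Call $\complete(U_2,V_1)$.
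\item Push from $U_2\times V_1$ to $U_1\times V_1$, and call $\complete(U_1,V_1)$.
\item Push from $U_2\times V_1$ to $U_2\times V_2$, and call $\complete(U_2,V_2)$.
\item Push from $U_2\times V_2$ and from $U_1\times V_1$ to $U_1\times V_2$, and call $\complete(U_1,V_2)$.
\end{enumerate}
\end{algorithm}

\subsection{Bundles}

We describe left moves only.
Right moves are treated symmetrically, both here and in the analysis.

Take a rule $A\to BX$ and a block $T(U_1,U_2)$ of side $s\geqslant u_0$ with $U_1,U_2\subseteq I$.
Divide the $B$-items of this block into rectangles $(B,P,K)$ of two kinds.
Each stored rectangle is one of them.
For each $k\in U_2$, the explicit items ending at $k$, if there are any, form another one, with $K=(k)$.
Such a rectangle together with the rule is a \bld{bundle}, called \bld{stored} or \bld{plain}, respectively.
Every move that leaves its basic interval belongs to exactly one bundle.

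A push from $U_2\times V$ to $U_1\times V$ \bld{fires} all bundles of $T(U_1,U_2)$.
For a given bundle, let $Q$ list the right ends of the explicit items $(X,k,j)$ in $U_2\times V$, with $k$ ranging over the entries of $K$.
The moves of the bundle lead from these items exactly to the rectangle $(A,P,Q)$.
What we do with this rectangle depends on the shape of the bundle.

\begin{definition}
For a bundle, put $a=|P|$, and let $b$ be the total length of the lists $Q$ over all its firings.
Put $\beta=|K|$ for a stored bundle, and $\beta=S/a$ for a plain one.
The \bld{weight} of the bundle is $W=a(\beta+b)$.
Its \bld{grade} $g$ is that of its rectangle if it is stored, and $\lfloor\log\min(a,\beta)\rfloor$ if it is plain.
The bundle is \bld{light} if $g<g_0$, and \bld{heavy} otherwise.
\end{definition}

One can think of $\beta$ as an advance estimate of $b$, which is known only at the end.
A heavy bundle uses the patterns of Lemma~\ref{lem:probe} for its nonterminal $A$ and for $t=\lfloor\delta_hg/c_1\rfloor$.
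Their number is at most $F=2^{c_1t}$.
Stored rectangles will inherit their grades from bundles, so always $g\leqslant L$.
Since $\delta_hg\geqslant H^2/8$, we have
\begin{equation}
\label{eq:t}
2\leqslant t\leqslant L,\qquad g=O(h^2t),\qquad L^2\leqslant F\leqslant2^{\delta_hg}\leqslant2^{g/8}.
\end{equation}
For each pattern $p$ the bundle keeps the sorted list $P_p=\lambda_p(P)$.
For each dead pattern it also keeps a list $R_p$, initially empty.

\begin{algorithm}
\label{alg:fire}
Firing a bundle with a nonempty list $Q$
\begin{enumerate}
\item If the bundle is light, it is plain, so both $P$ and $Q$ consist of segments.
For each nonempty segment of $P$ and each nonempty segment of $Q$, send their rectangle to its basic tile.
\item If the bundle is heavy, compute $Q_p=\rho_p(Q)$ for every pattern $p$.
Whenever $P_p$ and $Q_p$ are both nonempty:
\begin{enumerate}
\item if $p$ is dead, append $Q_p$ to $R_p$;
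\item if $p$ is live and $g>\sqrt L$, send the items of $(A,P_p,Q_p)$ one by one to their basic tiles;
\item if $p$ is live and $g\leqslant\sqrt L$, cut $P_p$ and $Q_p$ along dyadic intervals of length $u=\min(s,2^{4g})$,
and send the rectangle of each pair of nonempty parts to its tile of side $u$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

The value of $u$ is the same in all firings of a bundle, so $P_p$ is cut and packed only once.

\begin{algorithm}
\label{alg:block}
Computing $T(I,J)$
\begin{enumerate}
\item Form the bundles, list the first $L$ moves at each nonterminal and position, and compute the lists $P_p$.
\item Send the roots of the forest to their basic tile, and call $\complete(I,J)$.
\item For each heavy bundle and each of its dead patterns $p$, consider $(A_p,P_p,R_p)$.
If its area is at least $W/F^2$, store it, with the grade of the bundle.
Otherwise add its items one by one to the explicit items.
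\item Sort the explicit items of each basic tile again, and rebuild the directories.
\end{enumerate}
\end{algorithm}

\begin{proposition}
\label{prop:correct}
Algorithm~\ref{alg:block} computes the multiset $T(I,J)$, and sends no vertex twice.
\end{proposition}
\begin{proof}
Call an edge \emph{heavy} if its move belongs to a heavy bundle.
Call the head of such an edge \emph{pruned} if it has fewer than $t$ descendants, for the $t$ of that bundle.
A vertex is \emph{active} if it is not a descendant of a pruned vertex.

Every edge between different basic tiles is covered by exactly one push.
For a left move from $k$ to $i$ at right end $j$, this is the push from $U_2\times V$ to $U_1\times V$,
where $U_1\cup U_2$ is the smallest dyadic interval containing $i$ and $k$, and $j\in V$.
A push takes place after its source tile is completed, and before its destination is entered.
It sends only to tiles contained in its destination.
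Thus everything sent reaches its basic mailbox before that tile is closed.

We claim that closing a basic tile records exactly its active vertices, and argue by induction on the order of closing.
By the hypothesis, the pushes made so far have followed precisely those of their edges that leave active vertices.
By Lemma~\ref{lem:probe}, the head of such an edge has been sent once if it is not pruned, and has not been sent otherwise.
The mailbox therefore holds the active vertices of the tile that are roots or have their predecessor outside it.
No edge inside a basic tile is heavy, so closing adds exactly the remaining active vertices.

Each inactive vertex is a descendant of exactly one pruned vertex with an active predecessor.
By Lemma~\ref{lem:probe}, the rectangles $(A_p,P_p,R_p)$ list exactly these descendants, and step~3 adds them to the block.
\end{proof}

\section{Complexity}
\label{sec:complexity}

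We first check that rectangles do not become too thin or too small as they are passed from block to block.

\begin{lemma}
\label{lem:shape}
Every heavy bundle of grade $g$ satisfies
\[
\min(a,\beta)\geqslant2^{g/2}\qquad\text{and}\qquad\max(a,\beta)\geqslant n\,2^{-5g/2}.
\]
The same bounds hold for the lengths of the two lists of a stored rectangle of grade $g$.
\end{lemma}
\begin{proof}
A heavy plain bundle has $\min(a,\beta)\geqslant2^g$ and $\max(a,\beta)>S/2^{g+1}\geqslant n\,2^{-2g}$,
because $S\geqslant n/2^H$ and $g\geqslant H+1$.

Suppose that a bundle stores $(A_p,P_p,R_p)$.
Then $|P_p|\leqslant a$, $|R_p|\leqslant b$ and $|P_p|\,|R_p|\geqslant a(\beta+b)/F^2$.
It follows that $|P_p|\geqslant a/F^2$ and $|R_p|\geqslant\beta/F^2$.
So the minimum and the maximum each shrink by a factor of at most $F^2\leqslant2^{2\delta_hg}$.

Every stored rectangle arises from a plain bundle of the same grade by a sequence of such steps, at most one at each depth.
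As $\sum_h2\delta_h<1/2$, the total factor is at most $2^{g/2}$.
\end{proof}

We will charge most of the work to weights.
Over all bundles used for one block, $\sum ab\leqslant cS^2$, since this sum counts distinct edges of the forest.
There are $O(SL)$ plain bundles, each with $a\beta=S$.
For stored bundles $\sum a\beta=O(S^2)$, since this sum counts items of smaller blocks, once per rule.
Hence
\begin{equation}
\label{eq:weights}
\sum W=O(S^2L).
\end{equation}
Directly from the definition of $W$, we also have
\begin{equation}
\label{eq:W}
a+b\leqslant\frac W{\min(a,\beta)}\qquad\text{and}\qquad\min(a,b)\leqslant\frac W{\max(a,\beta)}.
\end{equation}

\begin{lemma}
\label{lem:mail}
Sending and opening cost $O(1)$ per send, $O(\log^2u/L)$ per item sent to a tile of side $u$, and $O(S^2/L)$ in addition.
Closing all basic tiles, and step~4 of Algorithm~\ref{alg:block}, cost $O(S^2g_0^3/L)$.
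\end{lemma}
\begin{proof}
A Turing machine lists a rectangle of area $m\geqslant1$ in $O(m\log u)$ steps, so Lemma~\ref{lem:tm} gives the cost of a send.
By Proposition~\ref{prop:correct}, a mailbox holds $m\leqslant cu^2$ items.
Opening it takes time $O(1+m\log^2u/L)$, plus $O(1)$ for each basic tile it contains.
Over all tiles of all sides, the constant terms sum to $O(LS^2/u_0^2)$.

To close a basic tile $U\times V$, give a Turing machine its mailbox and the lists of items lying inside $U$ and inside $V$.
The machine follows the recursion of Algorithm~\ref{alg:complete} down to tiles of side one, using a tape as its stack.
A call receives the items that have arrived in its tile and the items inside its two intervals.
It returns the items of all vertices found; a call of side one just returns those that arrived.
A push is now a plain join of two lists on their common position, done by sorting and merging.

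In a call of side $s$ every list has $O(s^2)$ entries.
This includes the results of joins, whose entries are distinct vertices of the tile.
Apart from its recursive calls, the call therefore takes $O(s^2g_0^2)$ steps.
There are $O(g_0)$ levels, so the machine takes $O(u_0^2g_0^3)$ steps in all.
This also covers sorting the result and writing the directory.
Apply Lemma~\ref{lem:tm} and sum over the $(S/u_0)^2$ basic tiles.
\end{proof}

\begin{lemma}
\label{lem:overhead}
Algorithm~\ref{alg:block} makes $O(S^2/L)$ sends outside step~2(b) of Algorithm~\ref{alg:fire}.
Its work other than sending, opening, closing and step~4 takes time $O(S^2/L)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:weights}, we may spend $O(W/L^2)$ on each bundle.

\bld{Directories.}
When we form the plain bundles of a block of side $s$, or begin a push of side $s$,
we list the nonempty segments of each nonterminal and position, and add up their lengths.
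This takes time $O(s^2/u_0)$ and unpacks no items.
It happens $O(S^2/s^2)$ times for each $s$, for a total of $O(LS^2/u_0)$.

\bld{Lists of moves.}
Reading the moves that stay inside basic intervals takes time $O(Su_0)$.
For every bundle and every entry of its list $K$, we then copy at most $L$ targets.
This costs $O(SL^2)$ for all plain bundles together, including the computation of their grades.
For a stored bundle it costs $O(L\beta)=O(LW2^{-g/2})$.

\bld{Locating $Q$.}
A bundle is fired $S/s$ times, and each time the lists of segments making up $Q$ are found in time $O(|K|)$.
For a plain bundle the total is $O(S/u_0)=O(W/u_0)$.
A stored bundle has $s\geqslant n/(2L)$, so its total is again $O(L\beta)$.

\bld{Light bundles.}
The list $P$ has at most $\min(a,S/u_0)$ nonempty segments.
Different firings concern disjoint intervals $V$, so the lists $Q$ together have at most $\min(b,S/u_0)$.
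Lightness gives $\max(a,\beta)>S/2^{g_0}$.
By~\eqref{eq:W}, the number of sends is at most
\[
\min(a,b)\,\frac S{u_0}\leqslant\frac{W2^{g_0}}{u_0}=W2^{-g_0}.
\]

\bld{Heavy bundles.}
Unpacking $P$ and the lists $Q$, applying the patterns, and sorting, cutting, packing and indexing the results take time $O((a+b)FL)$.
By~\eqref{eq:t}, \eqref{eq:W} and Lemma~\ref{lem:shape}, this is $O(WL2^{-3g/8})$.

Now count the sends made in step~2(c) for one pattern.
If $u=s$, then $P_p$ has a single part, and there are at most $b\leqslant W2^{-g/2}$ sends.
Otherwise $u=2^{4g}$.
Counting parts as we counted segments, and using Lemma~\ref{lem:shape}, we get at most
\[
\min(a,b)\,\frac nu\leqslant\frac{Wn}{2^{4g}\max(a,\beta)}\leqslant W2^{-3g/2}
\]
sends. Over at most $F$ patterns, this makes at most $W2^{-3g/8}$.

Finally, the dead rectangles that are not stored contain at most $F\cdot W/F^2\leqslant W/L^2$ items, each handled in constant time.
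\end{proof}

It remains to pay for the items sent by heavy bundles.
Call the corresponding vertices \bld{survivors}.
For a survivor $x$, let $g(x)$ and $t(x)$ be the parameters of the bundle that sent it.

\begin{lemma}
\label{lem:survivors}
The sum of $t(x)$ over all survivors is at most $2cS^2$.
\end{lemma}
\begin{proof}
Delete all heavy edges from the extension forest.
Each survivor $x$ becomes the root of a separate component.
If no heavy edge leaves this component, it contains all descendants of $x$, of which there are at least $t(x)$.
Otherwise one of its vertices is the tail of a heavy edge.
That vertex has an outgoing edge for every entry of the list $P$ of the edge's bundle,
and by Lemma~\ref{lem:shape} there are at least $2^{g_0/2}\geqslant L\geqslant t(x)$ of them.

In both cases we can charge $t(x)$ to the vertices of the component and their outgoing edges.
Nothing is charged twice, and the forest has at most $cS^2$ vertices and at most $cS^2$ edges.
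\end{proof}

\begin{proposition}
\label{prop:chart}
For a grammar of bounded ambiguity, the representation of the whole chart is computed in time $O(n^2/\sqrt{\log n})$.
\end{proposition}
\begin{proof}
Consider a block of depth $h\leqslant H$.
Light bundles send at most $cS^2$ items, at a cost of $O(g_0^2/L)$ each.
By Lemmas~\ref{lem:mail} and~\ref{lem:overhead}, everything except the delivery of survivors thus takes time $O(S^2g_0^3/L)$, which is $o(S^2/\sqrt L)$.

A survivor costs $O(1)$ if $g(x)>\sqrt L$, and $O(g(x)^2/L)$ otherwise.
In both cases this is $O(g(x)/\sqrt L)$, which is $O(h^2t(x)/\sqrt L)$ by~\eqref{eq:t}.
By Lemma~\ref{lem:survivors}, the block takes time $O(h^2S^2/\sqrt L)$.
Adding the deeper blocks, we obtain
\[
O\!\left(\frac{n^2}L+\sum_{h=1}^H2^{h-1}\,\frac{h^2n^2}{4^h\sqrt L}\right)=O\!\left(\frac{n^2}{\sqrt L}\right).\qedhere
\]
\end{proof}

\section{Parsing}
\label{sec:parsing}

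Our chart has no back pointers, and many of its items are implicit.
We recover the trees by asking it a small number of questions.

\begin{lemma}
\label{lem:query}
The multiplicity of an item $(A,i,j)$ can be found in time $O(n/L^2)$.
\end{lemma}
\begin{proof}
Scan the list of its basic tile or basic interval, in time $O(u_0^2)$.
Then visit the stored rectangles of its block whose first list contains $i$, and count the occurrences of $i$ and $j$ by binary search.
By Lemma~\ref{lem:shape}, each of these rectangles contains at least $2^{g_0/2}$ items with left end $i$.
The chart has at most $cn$ such items, so the visits take time $O(nL2^{-g_0/2})$.
\end{proof}

\begin{theorem}
\label{thm:main}
For every context-free grammar of bounded ambiguity, and in particular for every unambiguous one,
all parse trees of an input of length $n$ can be found in deterministic worst-case time $O(n^2/\sqrt{\log n})$.
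\end{theorem}
\begin{proof}
Compute the chart, and query the item of the start symbol spanning the unpadded input.
Reject if its multiplicity is zero.
Otherwise expand it recursively, as follows.

An item spanning one letter is expanded by inspecting the rules.
For a longer item $(A,i,j)$ of multiplicity $m>0$, try the positions $k$ in order of increasing $\min(k-i,j-k)$.
For each rule $A\to BC$, multiply the multiplicities of $(B,i,k)$ and $(C,k,j)$.
Stop when these products add up to $m$, and expand both items of every nonzero product.

The call makes $O(\min(k-i,j-k))$ queries, where $k$ is the last position tried.
The choices leading to this call, together with its last split, occur in some parse tree of the input.
Charge the queries to the corresponding node of that tree.
A node determines the choices above it, so different calls charge different pairs of a tree and a node.

In a binary tree with at most $n$ leaves, the leaf counts of the smaller children sum to at most $n\log n$.
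There are at most $\kappa$ parse trees, so we make $O(nL)$ queries.
By Lemma~\ref{lem:query} they take time $O(n^2/L)$.
The trees are then assembled from the splits in linear time.
\end{proof}

\begin{corollary}
For a grammar of bounded ambiguity with rule weights in an arbitrary semiring,
the value of the input can be computed in time $O(n^2/\sqrt{\log n})$ plus $O(n)$ semiring operations.
\end{corollary}
\begin{proof}
Multiply the weights along each of the at most $\kappa$ parse trees, in the required order, and add the results.
\end{proof}

\section{Linear time}
\label{sec:linear}

We now turn to the class of grammars parsed in linear time, and drop the assumption of bounded ambiguity.
We first isolate a sufficient condition that speaks only of parse trees.

\begin{definition}
In a parse tree of $xz$, with $x$ and $z$ nonempty,
the \bld{bridge} is the lowest node spanning both the last letter of $x$ and the first letter of $z$.
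A grammar has \bld{bounded left width} if there is a constant $d$ such that, for each $x$,
the left end of the bridge takes at most $d$ values over all $z$ and all parse trees of $xz$.
It has \bld{bounded right width} if its mirror image has bounded left width.
\end{definition}

The algorithm below is Earley's, with the shortcuts through right recursion used by Leo~\cite{leo} and Herman~\cite{herman}.
It is correct for every grammar, and does not need to know $d$.

\begin{proposition}
\label{prop:width}
If a grammar has bounded left or right width, then a parse tree of the input, if there is one, can be found in time $O(n)$.
For bounded left width, recognition is online, takes constant time per letter, and never modifies a set once it is computed.
\end{proposition}
\begin{proof}
By mirroring the grammar and the input, it suffices to treat left width.
Our normal form preserves its boundedness:
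a node added by nesting to the left has the same left end as the node it comes from, and contracting fragments does not change the nonempty spans.
Add a new start rule $A_0'\to A_0Z$, where $A_0$ is the old start symbol and $Z$ derives a fresh letter.
This increases $d$ by at most one.

Let $N_j$ be the set of nonterminals $A$ such that $A_0'\Rightarrow^*w[0{:}j]\,A\gamma$ for some $\gamma$.
Let $E_j$ be the set of pairs $(A\to BC,i)$ with $i<j$, $A\in N_i$ and $B\Rightarrow^*w[i{:}j]$.
The prefix $w[0{:}j]$ is in the original language exactly when $(A_0'\to A_0Z,0)\in E_j$.
The set $N_j$ is obtained by closing under first symbols of right-hand sides,
starting from $A_0'$ if $j=0$, and from the symbols $C$ of the pairs in $E_j$ otherwise.
For $C\in N_j$, define
\[
M_j(C)=\{(A\to CD,j):A\in N_j\}\ \cup\bigcup_{(A\to BC,i)\in E_j}M_i(A).
\]
By induction on $j$, if $C\in N_j$ derives $w[j{:}j']$, then $M_j(C)\subseteq E_{j'}$.
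This gives one inclusion of
\[
E_{j+1}=\bigcup\{M_j(C):C\in N_j\text{ and }C\to w[j{:}j+1]\text{ is a rule}\}.
\]
For the other, take $(A\to BD,i)\in E_{j+1}$.
Let $B=C_0,\ldots,C_m$ be the rightmost branch of a tree for $B\Rightarrow^*w[i{:}j+1]$, with left ends $i=i_0<\cdots<i_m=j$.
The pair belongs to $M_{i_0}(C_0)$.
For $r<m$, the rule used at $C_r$, paired with $i_r$, belongs to $E_{i_{r+1}}$.
Hence $M_{i_r}(C_r)\subseteq M_{i_{r+1}}(C_{r+1})$, and the pair belongs to $M_j(C_m)$.

Each pair $(A\to BC,i)\in E_j$ extends to a parse tree of some word $w[0{:}j]\,z$ whose bridge has left end $i$.
Thus $|E_j|=O(1)$ on every input.
The set $M_j(C)$ depends only on $w[0{:}j]$, and is contained in some $E_{j'}$ when this prefix is continued by a word derived from $C$.
So $|M_j(C)|=O(1)$ as well, and each letter takes constant time.

To obtain a tree, let each element remember where it was copied from, including the pair of $E_j$ responsible.
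These pointers list the rightmost branch above, together with a pair describing the left child of each of its binary nodes.
Following them recursively takes time linear in the size of the tree.
\end{proof}

Every parse tree determines a shift-reduce run, which builds its nodes in postorder.
A grammar is LR-regular~\cite{cc} if the next action is always determined by the stack and by the class of the unread input in a finite partition into regular sets.
We allow any use of the unread input.

\begin{definition}
A grammar is \bld{LR-arbitrary} if there are a deterministic finite automaton, reading the stack from the bottom, and a function $f$,
such that every action in the run of every parse tree equals $f(q,z)$.
Here $q$ is the state reached on the stack, and $z$ is the unread input.
No assumption is made on $f$.
\end{definition}

Every LR-regular grammar is LR-arbitrary.
Indeed, for a given action and a regular set $R$, the stacks on which that action is taken with some unread input in $R$ form a regular set.
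A finite automaton for it guesses the path from the root to the current node, reads the left siblings,
and keeps the image of a yield of the right siblings in the syntactic monoid of $R$.

The inclusion is strict, as shown by
\[
A_0\to AX\mid BY,\quad A\to a,\quad B\to a,\quad X\to bXc\mid bc,\quad Y\to bYcc\mid bcc.
\]
The first reduction requires telling $b^mc^m$ from $b^mc^{2m}$, which no regular partition does for all $m$.
After that, a finite automaton on the stack determines every action.

\begin{lemma}
\label{lem:arbitrary}
Every LR-arbitrary grammar has bounded right width.
\end{lemma}
\begin{proof}
In a parse tree of $xz$, let $Y$ be the child of the bridge that contains the last letter of $x$.
When $Y$ has just been pushed, the unread input is $z$.
Let $q$ be the state reached on the stack at that moment.
Until $Y$ is popped, the current state depends only on $q$ and the symbols above $Y$, so all actions are determined by $q$ and $z$.
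The reduction that pops $Y$ builds the bridge.
For a fixed $z$, the number of its letters spanned by the bridge therefore depends only on $q$.
\end{proof}

A different generalization, studied by Szymanski and Williams~\cite{sw}, lets the parser postpone reductions.

\begin{definition}
Consider an unambiguous grammar without $\epsilon$-rules, and a rule $A\to\eta$.
The reduction of $\eta$ to $A$ in a sentential form $\alpha\eta\gamma$ is \bld{forced}
if $\alpha A\gamma'$ is a sentential form whenever $\alpha\eta\gamma'$ is one and $\gamma'$ has the same first $k$ symbols as $\gamma$.
(For a shorter word, ``the first $k$ symbols'' means all of it.)
The grammar is \bld{LR$(k,\infty)$} if every sentential form other than the start symbol has a forced reduction.
\end{definition}

\begin{lemma}
\label{lem:noncanonical}
Every LR$(k,\infty)$ grammar has bounded left width.
\end{lemma}
\begin{proof}
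Let $T$ be the parse tree of $xz$.
Apply forced reductions to $xz$ until the bridge is built.
By unambiguity, each of them builds a node of $T$.
Every form before the last reduction can be written as $\mu\nu$, with $\mu$ spanning $x$ and $\nu$ spanning $z$.
Let $\Gamma(T)$ be the set of words occurring as the first $k$ symbols of these $\nu$.
There are boundedly many such sets.

Let $T'$ be the parse tree of $xz'$, and suppose that $\Gamma(T')=\Gamma(T)$.
We claim that each $\mu$ in the sequence for $T$ consists of nodes of $T'$, with the same labels and spans.
This holds initially, when $\mu=x$.
Suppose that it holds for $\mu$, and that the next reduction in $\mu\nu$ lies inside $\mu$.
Choose $\nu'$ from the sequence for $T'$ with the same first $k$ symbols as $\nu$.
Then $\mu\nu'$ is a sentential form of $T'$, and the forced reduction is valid in it.
By unambiguity it builds a node of $T'$, which proves the claim.
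The claim also holds with the two trees exchanged.

Consequently, each child of either bridge that lies within $x$ is a node of both trees.
In its own tree, such a child has the longest span among the nodes ending where it ends, since its parent reaches beyond $x$.
The last such children of the two bridges both end where $x$ ends, so their spans are equal.
The same then follows for the preceding children, and so on.
The left end of the bridge is thus determined by $x$, by $\Gamma(T)$, and by the number of its children within $x$.
\end{proof}

Proposition~\ref{prop:width} and Lemmas~\ref{lem:arbitrary} and~\ref{lem:noncanonical} give our second result.

\begin{theorem}
\label{thm:linear}
If a grammar or its mirror image is LR-arbitrary or LR$(k,\infty)$, it can be parsed in time $O(n)$.
The parser needs only the grammar, and not the automaton, the function $f$, or the number $k$.
\end{theorem}

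One need not know in advance which class a grammar belongs to.
The ambiguity bound enters the algorithm of Theorem~\ref{thm:main} only through the sizes of lists and counts.
We may therefore start it on any grammar, and let it give up if such a number overflows its field.
Fields three times as wide as a coordinate suffice for large $n$ when the ambiguity is bounded.
Interleaving it with both directions of Proposition~\ref{prop:width} and with Valiant's algorithm, we obtain the following.

\begin{corollary}
Let $\omega$ be the exponent of matrix multiplication, and let $\varepsilon>0$.
There is a parser for all context-free grammars that runs in time $O(n^{\omega+\varepsilon})$ in general,
$O(n^2/\sqrt{\log n})$ for grammars of bounded ambiguity,
and $O(n)$ for grammars of bounded left or right width.
\end{corollary}

\section{Related work}
\label{sec:related}

\paragraph*{Unambiguous grammars}
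The quadratic bounds of~\cite{kt,earley,herman} all rest on the fact that no item is derived twice.
Manacher~\cite{manacher} refines them to time linear in the size of the input and its chart, which can still be quadratic.
Inaba~\cite{inaba} obtains expected time $O(n^{1.5})$ on uniformly random words, with a quadratic worst case.
Lemma~\ref{lem:survivors} uses the same basic fact in a stronger way:
when derivations do not merge, few items can have many extensions of their own.

\paragraph*{Borrowed techniques}
The order of tiles in Algorithm~\ref{alg:complete} is Valiant's~\cite{valiant}, in a form close to Okhotin's~\cite{okhotin}.
Lemma~\ref{lem:tm} is due to Hopcroft, Paul and Valiant~\cite{hpv}.
The search in Lemma~\ref{lem:probe} is a communication protocol between the two ends of an item,
and the proof uses the familiar fact that a transcript determines a rectangle~\cite{yao}.
Table lookup has long been used to remove logarithmic factors from the cubic bound for general grammars~\cite{ghr,rytter}.
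Those methods do not go below $n^2$.

\paragraph*{Linear time}
The shortcuts in Proposition~\ref{prop:width} come from Leo~\cite{leo} and Herman~\cite{herman}, who prove linear bounds for LR-regular grammars.
Earley~\cite{earley} already observed that item sets of bounded size give linear time.
What we add is the width criterion and its verification for the two larger classes.
The linear-time noncanonical parsers of~\cite{sw} examine the left context with a finite automaton.
We know of no earlier linear bound for all LR$(k,\infty)$ grammars.

\paragraph*{Limits of the method}
Unlike relational parsing, the algorithm of Theorem~\ref{thm:main} is offline, uses mutable buffers, and depends on word-level parallelism.
Its advantage is purely asymptotic, and it does not lower the exponent~$2$.

A natural target is $O(n^2/\log n)$, the size of a packed chart, and we do not reach it.
All our work except the delivery of survivors takes time $O(n^2(\log\log n)^{12}/\log n)$.
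The loss is greatest at grades near $\sqrt{\log n}$, where sorting packed items costs as much as moving them one at a time.
The same balance lies behind the $O(n\sqrt{\log n})$ bound of Chan and P\u{a}tra\c{s}cu for counting inversions~\cite{cp}.

\end{document}
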